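\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{cor}{Corollary}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\fa{{\mathfrak a}}
\def\fp{{\mathfrak p}}
\def\fk{{\mathfrak k}}
\def\ch{{\overline{\mathfrak a}_+}}
\def\tube{{\mathcal T}}
\def\cas{{\mathcal C}}
\def\ip#1#2{\langle #1,#2\rangle}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\vol{\operatorname{vol}}

\begin{document}

\title[Uniform expansion of the continued heat kernel]{A uniform asymptotic
expansion of the analytically continued heat kernel of a compact symmetric space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the complete small--time expansion of the heat kernel of a simply
connected compact symmetric space at imaginary points. The remainder is
exponentially small, uniformly on the whole (unbounded) tangent space. This
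extends Hall's result for compact Lie groups and proves his heat kernel duality
conjecture with the optimal rate: the deviation from the Euclidean value is of
exact order $t^2$, unless the space is a group.
\end{abstract}


\maketitle

\section{Introduction}

The Segal--Bargmann transform of a compact symmetric space applies the heat
operator to a function and continues the result to the complexification.
Stenzel \cite{stenzel} showed that it is unitary, if the target is weighted with
the heat kernel of the dual noncompact space. Its reproducing kernel is the heat
kernel of the compact space, evaluated at \emph{imaginary} points. Here, we
study these values.

Let $M=U/K$ be a simply connected compact symmetric space of dimension $d$, with
$U$ simply connected, and let $X=G/K$ be its noncompact dual. The Lie algebras
of $G$ and $U$ are $\fk+\fp$ and $\fk+i\fp$. Both spaces lie in the
complexification $X_\C=G_\C/K_\C$ and contain the base point $o$. Denote by $p_t$
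and $q_t$ the kernels of $e^{t\Delta/2}$ on $M$ and on $X$, based at $o$. The
function $p_t$ extends holomorphically to $X_\C$. For $Y\in\fp$, we write
\begin{itemize}
\item $p_t(Y)$ and $q_t(Y)$ for the values at the point $e^Yo$ (which is a real
point of $X$ and an imaginary point of $M$),
\item $j(Y)$ for the Jacobian of the exponential map of $X$,
\end{itemize}
and we set
\begin{equation*}
P_t(Y):=\frac{e^{|Y|^2/2t}}{(2\pi t)^{d/2}j(Y)^{1/2}},\qquad
Q_t(Y):=\frac{e^{-|Y|^2/2t}}{(2\pi t)^{d/2}j(Y)^{1/2}}.
\end{equation*}

In \cite[Conjecture 19]{hall:range}, Hall proposed the following \emph{heat
kernel duality}, which we state in our notation: there are constants $A_t$,
$B_t$, tending to $1$ as $t\to0$, such that
\begin{equation}
\label{eq:hall}
A_t\leq\Pi_t(Y):=(2\pi t)^d\,p_t(Y)\,q_t(Y)\,j(Y)\leq B_t
\quad\text{for all }Y\in\fp.
\end{equation}
He had proved this for compact Lie groups in \cite{hall:phase}, where it bounds
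the phase space density of a quantum state. For a group, $p_t$ is given by a
theta series with polynomial weights, and Poisson summation yields all of its
asymptotics, with an exponentially small error.

The purpose of this paper is to obtain the same precision for \emph{every} $M$.
We shall show that
\begin{equation*}
\frac{p_t(Y)}{P_t(Y)}=\sum_{k<\varepsilon/t}(-t)^ka_k(Y)+O\bigl(e^{-c/t}\bigr)
\end{equation*}
uniformly in $Y\in\fp$, where the $a_k$ are the classical heat coefficients
\cite{minak} of $X$ (Theorem~\ref{thm:main}). The conjecture \eqref{eq:hall}
needs only the leading term. The further terms give its exact rate of
convergence (Corollary~\ref{cor:duality}).

The corresponding statement for $q_t$ is easy, since the heat flow on $X$ obeys
the maximum principle; its leading term is in the spirit of \cite{elworthy}.
But $p_t$ solves the \emph{backward} heat equation on $X$, and its spherical
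series has no closed form in general. We combine two arguments. For
$|Y|\leq e^{c/t}$, we solve the forward heat equation on a copy of $M$ which
moves through $X_\C$ with velocity $Y/t$. (This resembles Davies' use of
exponential weights \cite{davies}.) For larger $Y$, we use that the spherical
series retains an approximate version of the quasi--periodicity of a theta
function.

\subsection{Notation}
Let $\fa\subset\fp$ be maximal abelian, of dimension $r$. We identify $\fa$ with
its dual, extend the inner product bilinearly to $\fa_\C$, and write
$\alpha(H)=\ip\alpha H$. We denote by $\Sigma^+$ the positive restricted roots,
by $m_\alpha$ their multiplicities ($m_\alpha=0$ if $\alpha$ is not a root), by
$\alpha_1,\dots,\alpha_r$ the simple roots, by $W$ the Weyl group and by $\ch$
the closed chamber. Then
\begin{equation*}
\rho:=\frac12\sum_{\alpha\in\Sigma^+}m_\alpha\alpha,\qquad
j(H)=\prod_{\alpha\in\Sigma^+}
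\Bigl(\frac{\sinh\alpha(H)}{\alpha(H)}\Bigr)^{m_\alpha}.
\end{equation*}
By $K$--invariance, it suffices to consider $Y\in\ch$. The lattice
\begin{equation*}
\Lambda:=\bigl\{\lambda\in\fa:\ip\lambda\alpha/\ip\alpha\alpha\in\Z
\text{ for all }\alpha\in\Sigma^+\bigr\}
\end{equation*}
has a basis $\omega_1,\dots,\omega_r$ which generates the semigroup
$\Lambda^+:=\Lambda\cap\ch$, with $\ip{\omega_i}{\alpha_l}=0$ for $i\neq l$. We
write $\mu\preceq\lambda$ if $\lambda-\mu$ is a sum of simple roots.

We fix an arbitrary $T>0$ and assume $0<t\leq T$. The letters $c$, $C$ denote
positive constants which depend only on $M$ and $T$ and may change from line to
line. Finally,
\begin{equation*}
\tube(\delta):=\{H\in\fa_\C:|\Im H|<\delta\},\qquad
h(t,Y):=\frac{p_t(Y)}{P_t(Y)}.
\end{equation*}

\subsection{Plan of the paper}
\begin{itemize}
\item Section~\ref{sec:exact} contains \emph{exact} formulas: $h$ as a Gaussian
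lattice sum, and the formal solution of the heat equation on $X_\C$.
\item Section~\ref{sec:asymptotic} starts with the known case of the
$3$--sphere. Then we state and prove the general expansion and deduce the
duality.
\item Appendix~\ref{sec:appendix} provides
\begin{itemize}
\item the facts on spherical functions which we quote,
\item two estimates for radial coordinates on $X_\C$,
\item bounds for the coefficients $a_k$.
\end{itemize}
\end{itemize}

\section{Exact formulas}
\label{sec:exact}

\subsection{The spherical series}
The spherical functions $\varphi_\lambda$ of $M$ are indexed by
$\lambda\in\Lambda^+$ (see appendix~\ref{sec:spherical}). If $d_\lambda$ is the
dimension of the corresponding representation, then
\begin{equation}
\label{eq:series}
p_t=\frac1{\vol M}\sum_{\lambda\in\Lambda^+}d_\lambda\,
e^{-t(|\lambda+\rho|^2-|\rho|^2)/2}\,\varphi_\lambda
\quad\text{on }X_\C.
\end{equation}
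We have
\begin{equation}
\label{eq:psi}
\varphi_\lambda(e^Ho)=e^{\ip\lambda H}\psi_\lambda(H),\qquad
\psi_\lambda(H):=\sum_{\beta\succeq0}c_\lambda(\beta)\,e^{-\ip\beta H},
\end{equation}
where the finitely many nonzero coefficients are positive and sum to $1$, and
$c_\lambda(0)>0$. Completing the square, we obtain for $Y\in\ch$
\begin{equation}
\label{eq:gauss}
h(t,Y)=\frac{(2\pi t)^{d/2}e^{t|\rho|^2/2}}{\vol M}\,J(Y)
\sum_{\lambda\in\Lambda^+}d_\lambda\,e^{-t|\lambda+\rho-Y/t|^2/2}\,\psi_\lambda(Y),
\end{equation}
where
\begin{equation*}
J(Y):=e^{-\ip\rho Y}j(Y)^{1/2}=\prod_{\alpha\in\Sigma^+}
\Bigl(\frac{1-e^{-2\alpha(Y)}}{2\alpha(Y)}\Bigr)^{m_\alpha/2}\leq1.
\end{equation*}

The Gaussian factor in \eqref{eq:gauss} does not change if $\lambda$ and $Y/t$
are shifted by the same vector. Part of $\psi_\lambda$ shares this property.

\begin{pro}
\label{pro:face}
Let $\lambda,\lambda'\in\Lambda^+$ with $\lambda-\lambda'\in\Z\omega_i$. Then we
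have for all $\beta\succeq0$ with $\ip\beta{\omega_i}=0$
\begin{equation*}
\frac{c_\lambda(\beta)}{c_\lambda(0)}=\frac{c_{\lambda'}(\beta)}{c_{\lambda'}(0)}.
\end{equation*}
\end{pro}
\begin{proof}
Insert \eqref{eq:psi} in the eigenvalue equation of the radial Laplacian
\eqref{eq:radial}, and expand $\coth\alpha=1+2\sum_{k\geq1}e^{-2k\alpha}$. This
gives Harish-Chandra's recursion
\begin{equation*}
\bigl(2\ip{\lambda+\rho}\beta-|\beta|^2\bigr)c_\lambda(\beta)
=2\sum_{\alpha\in\Sigma^+}m_\alpha\sum_{k\geq1}
\ip{\lambda-\beta+2k\alpha}\alpha\,c_\lambda(\beta-2k\alpha).
\end{equation*}
If $\beta\perp\omega_i$, only roots $\alpha\perp\omega_i$ contribute, so the
recursions for $\lambda$ and $\lambda'$ have the same coefficients. The factor
on the left is $|\lambda+\rho|^2-|\lambda-\beta+\rho|^2$. It is positive
whenever $\beta\neq0$ and $c_\lambda(\beta)\neq0$, since then
$|\lambda-\beta|\leq|\lambda|$ and $\ip\beta\rho>0$. So for $\beta\neq0$, either
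both sides of the assertion vanish, or we may divide by this factor and use
induction on the height of $\beta$.
\end{proof}

\subsection{Radial coordinates on the complexification}
\label{sec:coordinates}
Let $\Gamma\subset i\fa$ be the lattice of all $H$ with $e^{\ip\lambda H}=1$ for
all $\lambda\in\Lambda$. The $W$--invariant exponential polynomials with
exponents in $\Lambda$ form a polynomial ring in $r$ variables, so that
$\fa_\C/(W\ltimes\Gamma)\cong\C^r$. The restrictions of the $\varphi_\lambda$
are a basis of this ring. Hence each of its elements $f$ extends to a
$K$--invariant holomorphic function $f^\natural$ on $X_\C$, and
$f\mapsto f^\natural$ is multiplicative. Thus we obtain a holomorphic map
$X_\C\to\C^r$. In other words, for $z\in X_\C$ there is $H\in\fa_\C$, unique up
to $W\ltimes\Gamma$, such that $f^\natural(z)=f(H)$ for all $f$. We call $H$ a
\emph{radial coordinate} of $z$.

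Let $\delta>0$ be small; in particular, the nonzero elements of $\Gamma$ shall be
longer than $8\delta$. Then $\tube(4\delta)/W$ is an open subset of $\C^r$, and
we denote its preimage in $X_\C$ by $\Omega$. Every $W$--invariant holomorphic
function $f$ on $\tube(4\delta)$ now defines a holomorphic function $f^\natural$
on $\Omega$.

Let $\cas$ be the holomorphic Casimir operator on $X_\C$, which restricts to
$\Delta_X$ on $X$ and to $-\Delta_M$ on $M$. With the radial Laplacian
\begin{equation}
\label{eq:radial}
\mathcal R:=\Delta_\fa+\sum_{\alpha\in\Sigma^+}m_\alpha\coth\alpha\;\partial_\alpha,
\end{equation}
we have $\cas f^\natural=(\mathcal Rf)^\natural$. This is classical for
exponential polynomials, and by the chain rule in the coordinates of $\C^r$ it
carries over to all $f$.

\subsection{The formal solution}
From appendix~\ref{sec:spherical}, we have
$\frac12j^{1/2}\circ\mathcal R\circ j^{-1/2}=L$, where
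\begin{equation*}
L:=\frac12\Delta_\fa+\frac12\sum_{\alpha\in\Sigma^+}
\frac{m_\alpha}{\alpha}\,\partial_\alpha+V
\end{equation*}
and
\begin{equation}
\label{eq:V}
V:=-\frac{|\rho|^2}2+\sum_{\alpha\in\Sigma^+}
\frac{m_\alpha(m_\alpha+2m_{2\alpha}-2)|\alpha|^2}8
\Bigl(\frac1{\alpha^2}-\frac1{\sinh^2\alpha}\Bigr).
\end{equation}
Note that $L$ is the radial part of $\frac12\Delta_\fp+V$. The heat coefficients
are defined by
\begin{equation}
\label{eq:ak}
a_0:=1,\qquad a_{k+1}(H):=\int_0^1s^k\,(La_k)(sH)\,ds.
\end{equation}
They satisfy $(k+1+\mathcal E)a_{k+1}=La_k$, where $\mathcal E$ is the Euler
operator. By Proposition~\ref{pro:growth} in the appendix, we can choose $\delta$
and $C_0\geq1$ such that they are holomorphic on $\tube(4\delta)$, and
\begin{equation}
\label{eq:growth}
|a_k|\leq C_0^k\,k!,\qquad|La_k|\leq C_0^{k+1}(k+1)!
\quad\text{on }\tube(4\delta).
\end{equation}
Put $S_N(t,H):=\sum_{k=0}^{N-1}t^ka_k(H)$, and extend $P_t$ to $\tube(4\delta)$
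by writing $\ip HH$ for $|Y|^2$.

\begin{pro}
For all $N\geq1$, we have
\begin{align}
\bigl(\partial_t+\tfrac12\mathcal R\bigr)\bigl(P_t\,S_N(-t,\cdot)\bigr)
&=(-t)^{N-1}P_t\,La_{N-1},\label{eq:resP}\\
\bigl(\partial_t-\tfrac12\mathcal R\bigr)\bigl(Q_t\,S_N(t,\cdot)\bigr)
&=-t^{N-1}Q_t\,La_{N-1}.\label{eq:resQ}
\end{align}
\end{pro}
\begin{proof}
For $g=t^{-d/2}e^{\pm\ip HH/2t}$, we have
$(\partial_t\pm L)(gf)=g\,(\partial_t+t^{-1}\mathcal E\pm L)f$. With
$f=S_N(\mp t,\cdot)$, the sum on the right telescopes.
\end{proof}

\section{Asymptotic formulas}
\label{sec:asymptotic}

\subsection{The classical case: the $3$--sphere}
We first recall what happens for the group $M=SU(2)$, the unit sphere in $\R^4$
(see \cite{hall:phase} for general groups). Here $V=-\frac12$, and
\eqref{eq:series} reads
\begin{equation*}
p_t(Y)=\frac{e^{t/2}}{4\pi^2\sinh Y}\sum_{n\in\Z}n\,e^{-tn^2/2+nY}.
\end{equation*}
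The sum is the derivative of a theta function, so Jacobi's transformation gives
\begin{equation}
\label{eq:su2}
h(t,Y)=e^{t/2}\Bigl(1+2\sum_{k\geq1}e^{-2\pi^2k^2/t}
\Bigl(\cos\frac{2\pi kY}t-\frac{2\pi k}Y\sin\frac{2\pi kY}t\Bigr)\Bigr).
\end{equation}
Two features of \eqref{eq:su2} will persist. The formal solution
$e^{t/2}=\sum(-t)^ka_k$ is correct up to an exponentially small term (and not
better). Moreover, for large $Y$ the function $h$ is nearly periodic, with
period $t$.

\subsection{The general case}
From now on, set
\begin{equation*}
\varepsilon:=\frac1{2C_0},\qquad N=N(t):=\Bigl\lceil\frac\varepsilon t\Bigr\rceil.
\end{equation*}
Then $C_0tk\leq\frac12$ for $k<N$, and therefore
\begin{equation}
\label{eq:small}
t^kC_0^kk!\leq2^{-k}\ \text{ for }k<N,\qquad
t^{N-1}C_0^NN!\leq Ce^{-c/t}.
\end{equation}

\begin{thm}
\label{thm:main}
Let $M$ be a simply connected compact symmetric space. For all $0<t\leq T$ and
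all $Y\in\fp$, we have
\begin{align}
\Bigl|\frac{p_t(Y)}{P_t(Y)}-\sum_{k<\varepsilon/t}(-t)^ka_k(Y)\Bigr|
&\leq Ce^{-c/t},\label{eq:mainP}\\
\Bigl|\frac{q_t(Y)}{Q_t(Y)}-\sum_{k<\varepsilon/t}t^ka_k(Y)\Bigr|
&\leq Ce^{-c/t}.\label{eq:mainQ}
\end{align}
In particular, for fixed $n$ the sums over $k<n$ approximate the two quotients
up to $O(t^n)$, uniformly in $Y$.
\end{thm}

The last assertion follows from the first two, since consecutive terms of
$\sum_{k<N}t^kC_0^kk!$ have quotient at most $\frac12$.

\medskip
\noindent{\em Proof of \eqref{eq:mainQ}:\/}
Let $v:=\sup_\fa|V|$. By \eqref{eq:resQ} with $N=1$, the functions
$e^{vt}Q_t$ and $e^{-vt}Q_t$ are a supersolution and a subsolution of the heat
equation on $X$. They have Gaussian decay and tend to the Dirac measure at $o$ as
$t\to0$. So Duhamel's formula shows
\begin{equation}
\label{eq:qbounds}
e^{-vt}Q_t\leq q_t\leq e^{vt}Q_t,
\end{equation}
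whence $e^{(t-s)\Delta/2}Q_s\leq e^{vs}q_t\leq CQ_t$ for $s\leq t$. Applying the
same formula to $Q_sS_N(s,\cdot)$, with $N=N(t)$ kept fixed, we find from
\eqref{eq:resQ} and \eqref{eq:growth}
\begin{equation*}
\bigl|q_t-Q_tS_N(t,\cdot)\bigr|\leq
C_0^NN!\int_0^ts^{N-1}e^{(t-s)\Delta/2}Q_s\,ds\leq C\,t^{N-1}C_0^NN!\,Q_t.
\end{equation*}
Now use \eqref{eq:small}.\hfill\qedsymbol

\medskip
\noindent{\em Proof of \eqref{eq:mainP}:\/}
We have to bound
\begin{equation*}
E(t,Y):=h(t,Y)-S_{N(t)}(-t,Y)\qquad(Y\in\ch).
\end{equation*}
This takes three steps.

\subsubsection{The asymptotics of $h(t,Y)$ for $Y$ of moderate size}
\label{sec:moderate}
We show that there are constants $t_1,c_0>0$ and $B\geq1$ such that
\begin{equation}
\label{eq:moderate}
|E(t,Y)|\leq C\Bigl(\frac{1+|Y|}t\Bigr)^Be^{-c_0/t}
\quad\text{for }t\leq t_1,\ Y\in\ch.
\end{equation}

\emph{The moving copy of $M$.} Fix $t$ and $Y$, put $N=N(t)$ and $Z:=Y/t$, and
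consider
\begin{equation*}
w(s,y):=p_s(e^{sZ}y)\qquad(0<s\leq t,\ y\in M).
\end{equation*}
Then $w(t,o)=p_t(Y)$. Let $D$ be $-i$ times the Killing field on $M$ generated by
$iZ$, and let $A:=\frac12\Delta_M+D$. The operator $\cas$ commutes with $G_\C$.
So for every function $F(s,z)$ which is holomorphic in $z$, we have
\begin{equation}
\label{eq:moving}
(\partial_s-A)\bigl[F(s,e^{sZ}y)\bigr]
=\bigl((\partial_s+\tfrac12\cas)F\bigr)(s,e^{sZ}y).
\end{equation}

The space $L^2(M)$ has an orthonormal basis of joint eigenfunctions of $\Delta_M$
and $D$. On the summand with index $\lambda$, the eigenvalues of $D$ are at most
$\ip\lambda Z$. Hence all eigenvalues of $A$ are real, and they are at most
\begin{equation}
\label{eq:kappa}
\sup_\lambda\Bigl(\frac{|\rho|^2-|\lambda+\rho|^2}2+\ip\lambda Z\Bigr)
\leq\frac{|Z-\rho|^2}2=:\kappa.
\end{equation}
The point is that $e^{t\kappa}$ is just the exponential order of $P_t(Y)$. More
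precisely, since $J\leq1$, we have
\begin{equation}
\label{eq:Plower}
P_t(Y)\geq c\,e^{t\kappa}.
\end{equation}

\emph{An approximate solution.} If $e^{sZ}y\in\Omega$, choose its radial
coordinate $H=\xi+i\eta\in\tube(4\delta)$ with $\xi\in\ch$, and put
\begin{equation*}
\sigma(s,y):=|sZ|^2-\Re\ip HH=|sZ|^2-|\xi|^2+|\eta|^2.
\end{equation*}
This is a smooth function, since $\ip HH$ is holomorphic and $W$--invariant. By
Proposition~\ref{pro:coordinates}(a), we have
\begin{equation}
\label{eq:sigma}
\sigma\geq|H-sZ|^2\geq0.
\end{equation}
Choose a smooth function $\chi$ on $\R$ with $\chi=1$ on $(-\infty,\delta^2]$ and
$\chi=0$ on $[4\delta^2,\infty)$, and define
\begin{equation*}
\tilde w(s,y):=\chi(\sigma)\,P_s(H)\,S_N(-s,H)
\end{equation*}
if $e^{sZ}y\in\Omega$, and $\tilde w(s,y):=0$ otherwise. By \eqref{eq:sigma}, the
set where $\sigma\leq4\delta^2$ is closed in $(0,t]\times M$, so $\tilde w$ is
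smooth. At $y=o$ we have $H=sZ$ and $\sigma=0$; thus
$\tilde w(t,o)=P_t(Y)S_N(-t,Y)$.

For $s\to0$, the support of $\tilde w(s,\cdot)$ is eventually contained in the
ball of radius $3\delta$ around $o$. There $\ip HH$ is smooth in $(s,y)$ up to
$s=0$. It equals $-\operatorname{dist}(o,y)^2$ for $s=0$, and $s^2|Z|^2$ for
$y=o$. So
\begin{equation*}
\frac{\ip HH}{2s}=-\frac{\operatorname{dist}(o,y)^2}{2s}
+O_Z\bigl(\operatorname{dist}(o,y)+s\bigr),
\end{equation*}
and $\tilde w(s,\cdot)$ tends to the Dirac measure at $o$.

\emph{The residual.} Put $u:=(\partial_s-A)\tilde w$ and $m:=1+|Z|+1/s$. Consider
a point $y$ with $\sigma\leq4\delta^2$. By \eqref{eq:sigma} and
Proposition~\ref{pro:coordinates}(b), there is a complex ball of fixed radius
around $y$, for all of whose points $y'$ the point $e^{sZ}y'$ has a radial
coordinate $H'$ with $|H'-sZ|<3\delta$. On this ball, we have
\begin{gather*}
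\bigl|\ip{H'}{H'}-|sZ|^2\bigr|\leq Cm,\qquad
|j(H')^{-1/2}|\leq Cm^de^{-s\ip\rho Z},\\
|S_N(-s,H')|\leq2,\qquad|La_{N-1}(H')|\leq C_0^NN!,
\end{gather*}
by \eqref{eq:growth} and \eqref{eq:small}. By Cauchy's estimates, the same bounds
hold, up to constant factors, for the derivatives of these four functions at $y$
of any fixed order. The derivative of $\ip HH$ with respect to $s$ is $D\ip HH$,
so it is controlled as well. Furthermore, $|e^{\ip HH/2s}|=e^{s|Z|^2/2-\sigma/2s}$.

By \eqref{eq:resP} and \eqref{eq:moving}, the function $u$ is the sum of
\begin{equation*}
\chi(\sigma)\,(-s)^{N-1}P_s(H)\,La_{N-1}(H)
\end{equation*}
and of terms which contain a derivative of $\chi$. The latter vanish unless
$\sigma\geq\delta^2$. Since $s|Z|^2/2-s\ip\rho Z\leq s\kappa$, we obtain
\begin{equation}
\label{eq:residual}
\|u(s,\cdot)\|_{C^{2d}(M)}\leq C\,m^Be^{s\kappa}
\bigl(s^{N-1}C_0^NN!+e^{-\delta^2/2s}\bigr),
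\end{equation}
where $B$ depends only on $d$ (and \emph{not} on $N$). We choose $t_1\leq1$ such
that $N-1\geq B$ for $t\leq t_1$.

\emph{Duhamel's formula.} Let $f$ be one of our basis functions, with $Af=af$.
The coefficient of $f$ in $w(s,\cdot)$ is $e^{sa}\overline{f(o)}$, by
\eqref{eq:series}. The coefficient of $f$ in $\tilde w(s,\cdot)$ has the same
limit for $s\to0$. Therefore
\begin{equation*}
\bigl(\tilde w(t,\cdot)-w(t,\cdot),f\bigr)_{L^2}
=\int_0^te^{(t-s)a}\bigl(u(s,\cdot),f\bigr)_{L^2}\,ds.
\end{equation*}
The norm $\|(1-\Delta_M)^d\,\cdot\,\|_{L^2}$ is diagonal in our basis. Up to
constants, it lies between the supremum norm and the $C^{2d}$--norm. So
\eqref{eq:kappa} and \eqref{eq:residual} give
\begin{equation*}
|\tilde w(t,o)-w(t,o)|\leq Ce^{t\kappa}\int_0^tm^B
\bigl(s^{N-1}C_0^NN!+e^{-\delta^2/2s}\bigr)\,ds.
\end{equation*}
Here $m\leq2(1+|Y|)/s$. Moreover, $s^{N-1-B}\leq t^{N-1-B}$ and
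$s^{-B}e^{-\delta^2/2s}\leq Ce^{-\delta^2/4t}$. Now \eqref{eq:moderate} follows
from \eqref{eq:small} and \eqref{eq:Plower}.

\subsubsection{The approximate periodicity of $h(t,Y)$ for large $Y$}
\label{sec:periodic}
Fix $\ell>0$; the constants in this step may depend on it. Let $R$ be
sufficiently large and at least $1/t$. Suppose that $Y,Y'\in\ch$ satisfy
\begin{equation}
\label{eq:pair}
Y-Y'\in t\Z\omega_i,\qquad\alpha_i(Y),\alpha_i(Y')\geq R,\qquad|Y|,|Y'|\leq\ell R.
\end{equation}
We show that
\begin{equation}
\label{eq:periodic}
|h(t,Y)-h(t,Y')|\leq CR^{-1/2}\bigl(1+h(t,Y')\bigr).
\end{equation}

First we discard negligible parts of \eqref{eq:gauss}. We have $J\leq1$ and
$\psi_\lambda(Y)\leq1$. Since $d_\lambda$ grows polynomially and $1/t\leq R$, we
also have
\begin{equation*}
\sum_{\lambda\in\Lambda^+}d_\lambda\,e^{-t|\lambda+\rho-Y/t|^2/4}\leq CR^C.
\end{equation*}
Call $\lambda$ \emph{central} for $Y$ if $|\lambda+\rho-Y/t|\leq\sqrt R/t$. The
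other terms contribute at most $CR^Ce^{-R/4T}$. Let $\psi^0_\lambda$ be the part
of $\psi_\lambda$ with $\beta\perp\omega_i$. Every other $\beta\succeq0$ has
$\ip\beta Y\geq\alpha_i(Y)\geq R$, so replacing $\psi_\lambda$ by
$\psi_\lambda^0$ costs at most $CR^Ce^{-R}$. The same holds for $Y'$.

Now put $\lambda':=\lambda-(Y-Y')/t$. For large $R$, this is a bijection between
the central weights for $Y$ and those for $Y'$: the products with $\alpha_i$ are
large for both, and the products with the other simple roots do not change. It
preserves the Gaussian factor. By Proposition~\ref{pro:face}, we have
\begin{equation*}
\frac{\psi^0_\lambda(Y)}{c_\lambda(0)}=\frac{\psi^0_{\lambda'}(Y')}{c_{\lambda'}(0)}.
\end{equation*}
It remains to compare $J(Y)\,d_\lambda c_\lambda(0)$ with
$J(Y')\,d_{\lambda'}c_{\lambda'}(0)$. By \eqref{eq:dimension}, both are products
over the positive roots, and the factors with $\alpha\perp\omega_i$ agree. For
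the other roots, $\alpha(Y)\geq R$, and so
\begin{equation*}
\ip{\lambda+\rho}\alpha=\frac{\alpha(Y)}t\bigl(1+O(R^{-1/2})\bigr).
\end{equation*}
By Stirling's formula, the factor belonging to such a root $\alpha$ is
\begin{equation*}
\bigl(2\alpha(Y)\bigr)^{-m_\alpha/2}
\Bigl(\frac{\alpha(Y)}{t|\alpha|^2}\Bigr)^{m_\alpha/2}\bigl(1+O(R^{-1/2})\bigr),
\end{equation*}
and its main term does not depend on $Y$. So corresponding terms in the two
remaining sums have quotient $1+O(R^{-1/2})$. As all terms are positive, we
obtain \eqref{eq:periodic}.

The formal solution varies just as slowly. The segment from $Y'$ to $Y$ is
parallel to $\omega_i$, has length at most $2\ell R$, and satisfies
$\alpha_i\geq R$. Thus \eqref{eq:slow} and \eqref{eq:small} give
\begin{equation*}
|S_N(-t,Y)-S_N(-t,Y')|\leq CR\cdot R^{-3/2}\sum_{k<N}2^{-k}\leq CR^{-1/2}.
\end{equation*}
Since $|S_N|\leq2$, we conclude that \eqref{eq:pair} implies
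\begin{equation}
\label{eq:step}
1+|E(t,Y)|\leq\bigl(1+CR^{-1/2}\bigr)\bigl(1+|E(t,Y')|\bigr).
\end{equation}

\subsubsection{Reduction to moderate size}
Let $c_1:=c_0/4B$ and $\Theta:=R_1e^{c_1/t}$, where the constant $R_1$ is large;
in particular, $\Theta\geq4/t$. On $\ch$, the quantity
$\|Y\|:=\max_i\alpha_i(Y)$ is comparable to $|Y|$. For $\|Y\|\leq\Theta$, we have
\begin{equation}
\label{eq:base}
|E(t,Y)|\leq Ce^{-c_0/2t}.
\end{equation}
This follows from \eqref{eq:moderate} if $t\leq t_1$. For $t_1\leq t\leq T$, it
only says that $h$ is bounded on a compact set.

If $\|Y\|>\Theta$, choose $i$ with $\alpha_i(Y)=\|Y\|$ and put $R:=\|Y\|/4$.
Subtract from $Y$ an integer multiple of $t\omega_i$ such that the result $Y'$
has $R\leq\alpha_i(Y')\leq2R$. The other simple roots keep their values, so
$Y'\in\ch$, and \eqref{eq:pair} holds with a fixed $\ell$. Repeat this until a
point $Y^*$ with $\|Y^*\|\leq\Theta$ is reached. Each step at least halves one
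coordinate $\alpha_i$ which exceeded $\Theta$. So the procedure terminates, and
the sum of the numbers $R^{-1/2}$ over all steps is dominated by $r$ geometric
series, that is, by $C\Theta^{-1/2}$. Now \eqref{eq:step} and \eqref{eq:base} yield
\begin{equation*}
1+|E(t,Y)|\leq\exp\bigl(C\Theta^{-1/2}\bigr)\bigl(1+Ce^{-c_0/2t}\bigr)
\leq1+Ce^{-c_1/2t},
\end{equation*}
which is \eqref{eq:mainP}.\hfill\qedsymbol

\subsection{The rate in the heat kernel duality}

\begin{cor}
\label{cor:duality}
The bounds \eqref{eq:hall} hold for every simply connected compact symmetric
space, with $0<A_t\leq B_t<\infty$ for all $t>0$. More precisely, we have
uniformly in $Y\in\fp$
\begin{equation}
\label{eq:rate}
\Pi_t(Y)=1+b(Y)\,t^2+O(t^4),\qquad
b(Y):=\int_0^1s\,(\Delta_\fp a_1)(sY)\,ds.
\end{equation}
The bounded function $b$ vanishes identically if and only if $M$ is a group. In
this case $\Pi_t=1+O(e^{-c/t})$. In all other cases,
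$\sup_Y|\Pi_t(Y)-1|\sim t^2\sup_Y|b(Y)|$.
\end{cor}
\begin{proof}
We have $\Pi_t=(p_t/P_t)(q_t/Q_t)$. The product of the two formal series in
Theorem~\ref{thm:main} is even in $t$, and its coefficient of $t^2$ is
$2a_2-a_1^2$. From $(1+\mathcal E)a_1=V$ and
$(2+\mathcal E)a_2=\frac12\Delta_\fp a_1+Va_1$, we obtain
\begin{equation*}
(2+\mathcal E)(2a_2-a_1^2)=\Delta_\fp a_1.
\end{equation*}
This proves \eqref{eq:rate}.

If $b=0$, then $a_1$ is a bounded harmonic function on $\fp$. So $a_1$ and
$V=(1+\mathcal E)a_1$ are constant. Then \eqref{eq:V} has no poles in $\fa_\C$.
For an indivisible root $\alpha$, inspect a generic point of the hyperplane
$\alpha=i\pi/2$, and then one of $\alpha=i\pi$. This shows that the coefficients
belonging to $2\alpha$ and to $\alpha$ vanish. Hence $m_\alpha+2m_{2\alpha}=2$,
which means $m_\alpha=2$ and $m_{2\alpha}=0$. This property characterizes the
groups among our spaces \cite{loos}. Conversely, for a group $V$ is constant and
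$a_k=V^k/k!$. Then the two sums in Theorem~\ref{thm:main} are
$e^{\mp tV}+O(e^{-c/t})$.

Since $T$ is arbitrary, Theorem~\ref{thm:main} shows that $\Pi_t$ is bounded for
each $t$. For a positive lower bound, use \eqref{eq:qbounds}, and keep in
\eqref{eq:gauss} a single term, with $\lambda$ at bounded distance from $Y/t$.
Then $\psi_\lambda(Y)\geq c_\lambda(0)$, and by \eqref{eq:dimension} the product
$J(Y)\,d_\lambda c_\lambda(0)$ is bounded below by a positive constant which does
not depend on $Y$.
\end{proof}

For example, for the unit $2$--sphere we have
$V=-\frac16+\frac1{120}|Y|^2+\cdots$, so $b(0)=\frac1{180}$. This agrees with the
classical expansion $2\pi t\,p_t(0)=1+\frac t6+\frac{t^2}{60}+\cdots$.

\begin{appendix}
\section{Background material and auxiliary estimates}
\label{sec:appendix}

\subsection{Spherical functions}
\label{sec:spherical}
The following facts can be found in \cite[Chapters II and V]{helgason} and
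\cite[Part I]{heckman}.

We have $L^2(M)=\bigoplus_{\lambda\in\Lambda^+}L^2_\lambda$, where $L^2_\lambda$
consists of the functions $go\mapsto(\pi_\lambda(g)v_\lambda,v)$. Here
$\pi_\lambda$ is an irreducible unitary representation of $U$, extended
holomorphically to $G_\C$, and $v_\lambda$ is a $K$--fixed unit vector. The
dimension $d_\lambda$ of $\pi_\lambda$ grows polynomially. The choice
$v=v_\lambda$ gives $\varphi_\lambda$. The operator $\cas$ acts on $L^2_\lambda$
by $|\lambda+\rho|^2-|\rho|^2$.

For $Y\in\fa$, the operator $\pi_\lambda(Y)$ is Hermitian. Its eigenvalues are
the numbers $\ip\nu Y$, where $\nu$ runs through the restricted weights, and
these satisfy $\nu\preceq\lambda$ and $|\nu|\leq|\lambda|$. In particular,
\begin{equation}
\label{eq:norm}
\|\pi_\lambda(e^Y)\|=e^{\ip\lambda Y}\quad\text{for }Y\in\ch.
\end{equation}
Decomposing $v_\lambda$ into weight vectors gives \eqref{eq:psi}. The
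$\varphi_\lambda$ restrict to a basis of the $W$--invariant exponential
polynomials with exponents in $\Lambda$, and the orbit sum
$\sum_{\nu\in W\lambda}e^\nu$ is a linear combination of those $\varphi_\mu$ with
$\mu\preceq\lambda$. These exponential polynomials form a polynomial ring in $r$
variables \cite[VI.3.4]{bourbaki}.

Put $x_\alpha:=\ip{\lambda+\rho}\alpha/|\alpha|^2$. The evaluation and norm
formulas for the spherical functions (\cite{vretare}, \cite[Part I,
Chapter~3]{heckman}) combine to
\begin{equation}
\label{eq:dimension}
d_\lambda\,c_\lambda(0)=\mathrm{const}\cdot\prod_{\alpha\in\Sigma^+}
\frac{\Gamma\bigl(x_\alpha-\frac14m_{\alpha/2}+1\bigr)}
{\Gamma\bigl(x_\alpha-\frac14m_{\alpha/2}-\frac12m_\alpha+1\bigr)}.
\end{equation}
All arguments of the gamma function are at least $1$ here, and the factor for
$\alpha$ is $x_\alpha^{m_\alpha/2}(1+O(1/x_\alpha))$.

Finally, with $\varpi:=\prod_{\alpha\in\Sigma^+}(\sinh\alpha)^{m_\alpha/2}$, we
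have
\begin{equation*}
\varpi\circ\mathcal R\circ\varpi^{-1}=\Delta_\fa-|\rho|^2-\sum_{\alpha\in\Sigma^+}
\frac{m_\alpha(m_\alpha+2m_{2\alpha}-2)|\alpha|^2}{4\sinh^2\alpha}.
\end{equation*}
Its scaling limit is the same identity for the radial part of $\Delta_\fp$, with
$\alpha$ in place of $\sinh\alpha$ and without $|\rho|^2$. Comparing the two
gives \eqref{eq:V}.

\subsection{The radial coordinate of $e^Yy$}
Fix a Hermitian metric on $X_\C$. Part (a) of the following proposition is a
relative of Kostant's convexity theorem \cite{kostant}. In part (b), it is
essential that the radius does not depend on $Y$.

\begin{pro}
\label{pro:coordinates}
There is $r_1>0$ such that the following holds for all $Y\in\ch$ and $y\in M$,
and for every radial coordinate $H=\xi+i\eta$ of $e^Yy$.
\begin{itemize}
\item[(a)] If $\xi\in\ch$, then $|Y-\xi|^2\leq|Y|^2-|\xi|^2$.
\item[(b)] If $|H-Y|\leq2\delta$, and if $y'\in X_\C$ has distance less than
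$r_1$ from $y$, then $e^Yy'$ has a radial coordinate $H'$ with $|H'-H|<\delta$.
\end{itemize}
\end{pro}
\begin{proof}
(a) Let $\lambda\in\Lambda^+$ and $f_n:=\sum_{\nu\in W\lambda}e^{n\nu}$. Write
$f_n^\natural=\sum_{\mu\preceq n\lambda}b_\mu\varphi_\mu$. On $M$, we have
$|f_n^\natural|\leq|W|$ and $|\varphi_\mu|\leq1$. So the orthogonality relations
give $|b_\mu|\leq|W|\,d_\mu$. By \eqref{eq:norm}, we have
$|\varphi_\mu(e^Yy)|\leq e^{\ip\mu Y}\leq e^{n\ip\lambda Y}$. Hence $|f_n(H)|$ is
at most $e^{n\ip\lambda Y}$ times a polynomial in $n$.

On the other hand, $f_n(H)$ is the $n$-th power sum of the numbers
$e^{\ip\nu H}$. So $\limsup|f_n(H)|^{1/n}$ is their maximal modulus, which is
$e^{\ip\lambda\xi}$. Thus $\ip\lambda{Y-\xi}\geq0$ for all $\lambda\in\Lambda^+$,
and therefore for all $\lambda\in\ch$. Taking $\lambda=\xi$ proves (a).

(b) For $i=1,\dots,r$ and a radial coordinate $H'$ of $e^Yy'$, consider the
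polynomial
\begin{equation*}
\Phi_i(x;y'):=\prod_{\nu\in W\omega_i}\bigl(x-e^{\ip\nu{H'}-\ip{\omega_i}Y}\bigr).
\end{equation*}
Its $k$-th coefficient is a fixed linear combination of the functions
\begin{equation*}
go\mapsto e^{-k\ip{\omega_i}Y}\varphi_\mu(e^Ygo)
=\bigl(\pi_\mu(g)v_\mu,\;e^{-k\ip{\omega_i}Y}\pi_\mu(e^Y)v_\mu\bigr),
\qquad\mu\preceq k\omega_i.
\end{equation*}
By \eqref{eq:norm}, the second vector has length at most $1$. So near $M$ the
coefficients are bounded and Lipschitz in $y'$, uniformly in $Y$. Given
$\theta>0$, we can therefore choose $r_1$ such that all zeros of
$\Phi_i(\cdot;y')$ lie within $\theta$ of the zeros of $\Phi_i(\cdot;y)$ whenever
$y'$ has distance less than $r_1$ from $y$.

Join $y$ to $y'$ by a path $y_\tau$ within this distance. The orbit map
$\fa_\C\to\fa_\C/(W\ltimes\Gamma)$ is a covering followed by the orbit map of a
finite group, so it has the path lifting property
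\cite[Theorem II.6.2]{bredon}. This gives radial coordinates $H_\tau$ of
$e^Yy_\tau$ which are continuous in $\tau$, with $H_0=H$. Now
$e^{\ip{\omega_i}{H_\tau-Y}}$ is a continuously varying zero of $\Phi_i$. It stays
in one component of a union of at most $|W|$ discs of radius $\theta$, and hence
within $2|W|\theta$ of its initial value. That value has modulus at least
$e^{-2\delta|\omega_i|}$. Taking logarithms, we find
$|\ip{\omega_i}{H_\tau-H}|\leq C\theta$ for all $i$, provided that $\theta$ is
small. This proves (b).
\end{proof}

\subsection{The growth of the coefficients $a_k$}
We use the method of nested domains, which is standard for analytic symbols (see
\cite{sjostrand}).

\begin{pro}
\label{pro:growth}
For sufficiently small $\delta$ and sufficiently large $C_0$, the functions $a_k$
are holomorphic and $W$--invariant on $\tube(4\delta)$ and satisfy
\eqref{eq:growth}. Moreover, for $Y\in\ch$ and all $i$, we have
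\begin{equation}
\label{eq:slow}
|\partial_{\omega_i}a_k(Y)|\leq C_0^k\,k!\,\bigl(1+\alpha_i(Y)\bigr)^{-3/2}.
\end{equation}
\end{pro}
\begin{proof}
Choose $r_0\leq1$ such that $|\alpha|r_0\leq1$ for all roots. On the strip
$|\Im z|\leq1$, the function $z^{-2}-\sinh^{-2}z$ is bounded and holomorphic, and
its derivative is $O((1+|z|)^{-3})$. So $V$ is bounded and holomorphic on
$\tube(r_0)$.

Let $0<\theta<\varrho\leq r_0$. Let $f$ be holomorphic on $\tube(\varrho)$ and
invariant under the reflection in $\alpha$. Then
$f_\alpha:=\alpha^{-1}\partial_\alpha f$ is holomorphic, and for
$H\in\tube(\varrho-\theta)$ we have
\begin{equation}
\label{eq:cauchy}
|f_\alpha(H)|\leq C\theta^{-2}
\sup\{|f(H')|:H'\in\tube(\varrho),\ |H'-H|\leq C\}.
\end{equation}
For $|\alpha(H)|\geq1$ this is Cauchy's estimate. Otherwise, write $f_\alpha(H)$
as the average of $|\alpha|^{-2}\partial_\alpha^2f$ along the segment from $H$ to
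its projection to the hyperplane $\alpha=0$. This segment has bounded length and
lies in $\tube(\varrho-\theta)$.

Denote by $\|\cdot\|_\varrho$ the supremum norm on $\tube(\varrho)$. By
\eqref{eq:ak} and \eqref{eq:cauchy}, all $a_k$ are holomorphic and $W$--invariant
on $\tube(r_0)$, and
\begin{equation*}
\|a_{k+1}\|_{\varrho-\theta}\leq\frac{C\theta^{-2}}{k+1}\,\|a_k\|_\varrho.
\end{equation*}
Applying this $n$ times with $\theta=r_0/2n$, we get
$\|a_n\|_{r_0/2}\leq(Cn^2)^n/n!\leq C^nn!$. Consequently, on $\tube(r_0/3)$ the
functions $a_k$, $(a_k)_\alpha$, $La_k$ and their first derivatives are bounded by
$C^{k+1}k!$. This implies \eqref{eq:growth}.

For \eqref{eq:slow}, let $\omega=\omega_i$ and $b_k:=\partial_\omega a_k$. We use
the weighted norm
\begin{equation*}
\|f\|'_\varrho:=\sup_{\tube(\varrho)}\mathrm n^{3/2}|f|,\qquad
\mathrm n(H):=1+\min\{|\alpha(\Re H)|:\alpha\in\Sigma^+,\ \alpha\not\perp\omega\}.
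\end{equation*}
The weight changes by a bounded factor over bounded distances, and
$\mathrm n(sH)\geq s\,\mathrm n(H)$ for $0\leq s\leq1$. For $\alpha\perp\omega$,
the function $b_k$ is invariant under the reflection in $\alpha$. We have
\begin{equation*}
\partial_\omega La_k=\frac12\Delta_\fa b_k+Vb_k
+\frac12\sum_{\alpha\perp\omega}m_\alpha(b_k)_\alpha
+\Bigl[a_k\,\partial_\omega V
+\frac12\sum_{\alpha\not\perp\omega}m_\alpha\,\partial_\omega(a_k)_\alpha\Bigr].
\end{equation*}
Where $\mathrm n\leq2$, the bracket is at most $C^{k+1}k!$. Where
$\mathrm n\geq2$, we use $|\partial_\omega V|\leq C\mathrm n^{-3}$ and
\begin{equation*}
\partial_\omega(a_k)_\alpha=\frac{\partial_\alpha b_k}\alpha
-\ip\alpha\omega\frac{\partial_\alpha a_k}{\alpha^2},
\end{equation*}
which bound the bracket by $C|\nabla b_k|+C^{k+1}k!\,\mathrm n^{-2}$. Together with
\eqref{eq:cauchy}, this gives for $\varrho\leq r_0/3$
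\begin{equation*}
\|\partial_\omega La_k\|'_{\varrho-\theta}\leq
C\theta^{-2}\|b_k\|'_\varrho+C^{k+1}k!.
\end{equation*}
Since $b_{k+1}(H)=\int_0^1s^{k+1}(\partial_\omega La_k)(sH)\,ds$ and
$\int_0^1s^{k-1/2}\,ds\leq2/(k+1)$, we obtain
\begin{equation*}
\|b_{k+1}\|'_{\varrho-\theta}\leq\frac2{k+1}
\bigl(C\theta^{-2}\|b_k\|'_\varrho+C^{k+1}k!\bigr).
\end{equation*}
Starting from $b_0=0$, we apply this $n$ times with $\theta=r_0/12n$. The result is
\begin{equation*}
\|b_n\|'_{r_0/4}\leq\sum_{k<n}(Cn^2)^{n-k}\,\frac{k!}{n!}\,C^{k+1}k!
\leq C^n\,\frac{n^{2n}}{n!}\leq C^nn!.
\end{equation*}
On $\ch$ we have $\mathrm n(Y)\geq1+\alpha_i(Y)$, so \eqref{eq:slow} follows. Any
$\delta\leq r_0/16$ is admissible.
\end{proof}

\end{appendix}

\end{document}
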